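\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Exact suppression of parametric instability in resonantly driven Bose gases with dipolar interaction and quantum fluctuations in optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the removal of parametric instability in an ultracold Bose mixture with dipole-dipole interaction and quantum fluctuations, held in a deep optical lattice. We focus on driving frequencies inside the two-phonon band, where a sinusoidal modulation of the contact interaction is unstable at every amplitude. For the discrete nonlinear Schr\"odinger equation of this system, we prove that any smooth periodic modulation, whatever its shape, amplitude and frequency, becomes linearly stable at all wave numbers once finitely many suitably tuned high harmonics are added. The only requirement is a sign condition on the mean interaction, and no waveform is stable if that sign is reversed. The proof rests on a second result: a slow modulation of the dipolar strength can close all of the infinitely many resonance tongues of the underlying Hill equation. We also give stable waveforms of large amplitude in closed form. Under any of these drives, a perturbation of size $\delta$ in the full nonlinear equation stays of that size for times of order $1/\delta$, independently of the number of sites.
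\end{abstract}

\maketitle

\section{Introduction}

Periodic driving is one of the main tools for controlling ultracold atoms in optical lattices~\cite{Bloch,Eckardt}. Feshbach resonances~\cite{Chin} allow the interaction itself to be driven. For bosons, this control is limited by parametric instability: the drive creates pairs of Bogoliubov phonons whose frequencies add up to a multiple of its own, and their number grows exponentially. The effect produces Faraday waves in trapped condensates~\cite{Staliunas,Engels} and depletes condensates in driven lattices~\cite{Rapti,Lellouch,Wintersperger}. Since the phonon spectrum is gapless, the usual remedy is to drive above twice the phonon bandwidth~\cite{Bukov}.

Dipole-dipole interaction (DDI)~\cite{Chomaz} and quantum fluctuations (QFs)~\cite{Petrov} reshape the phonon spectrum, and a modulated DDI excites each mode with a strength that depends on its wave number~\cite{Nath}. Wamba, Bai and Tchakoutio Nguetcho~\cite{Wamba} combined both effects in a lattice model. They located the first resonance of a sinusoidal drive to first order in its amplitude, and suppressed it by choosing parameters for which the resonance is avoided. Recent work has turned to the shape of the drive. In a shaken lattice, Cruickshank \emph{et al.}~\cite{Cruickshank} showed experimentally that pulsed and two-tone forces strongly reduce phonon growth. Their predicted rate vanishes for an ideal square wave, which makes the relevant Bogoliubov coefficient constant in time, while its truncation to finitely many tones leaves a residual rate. For a modulated scattering length, repeated half-period shifts of the drive stabilize the modes at the centers of the unstable bands~\cite{PTC}. We know of no protocol that keeps a prescribed resonant modulation of the interaction and makes the growth rate of every mode exactly zero.

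In this work, we show that such a protocol exists for every smooth periodic modulation whose mean has the appropriate sign. The resonances stay in the band, and all their instability tongues are closed. Section~\ref{sec:model} recalls the model of Ref.~\cite{Wamba}. In Section~\ref{sec:analytics}, we reduce its linear stability to a Hill equation and close the tongues, first with a dipolar modulation (Result~1) and then with the contact interaction alone (Result~2, the main result). Section~\ref{sec:explicit} gives explicit waveforms and examines the nonlinear dynamics. We conclude in Section~\ref{sec:conclude}.

\section{Model}\label{sec:model}

In the tight-binding regime, a symmetric dipolar mixture in a one-dimensional lattice obeys the discrete nonlinear Schr\"odinger equation~\cite{Wamba}
\begin{equation}\label{eq:model}
\ii\dot\psi_n=-(\psi_{n+1}+\psi_{n-1})+g(t)|\psi_n|^2\psi_n
+\gamma(t)\left(|\psi_{n+1}|^2+|\psi_{n-1}|^2\right)\psi_n-\eta(t)|\psi_n|\psi_n .
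\end{equation}
Here $g$, $\gamma$ and $\eta$ are the strengths of the contact interaction, the DDI and the QFs, in units of the tunneling rate. They are continuous and have period $T=2\pi/\omega$. The lattice is either infinite or a ring.

Equation~\eqref{eq:model} has plane-wave solutions of amplitude $u_0>0$ and wave number $q$, and we assume $\cos q\neq0$. Their linear stability involves the couplings only through
\begin{equation}
\Delta(t)=g(t)u_0^2-\tfrac12\eta(t)u_0,\qquad \Delta_1(t)=\gamma(t)u_0^2 .
\end{equation}
In Ref.~\cite{Wamba}, $\gamma$ is constant and $g$ and $\eta$ are both proportional to $1+\epsilon\sin\omega t$, so that $\Delta=\Delta_0(1+\epsilon\sin\omega t)$. We allow any waveform in place of the sine and treat $\Delta(t)$ as the control. In part of the analysis we also let $\gamma$ vary, as can be done through the orientation of the dipoles~\cite{Giovanazzi}.

\section{Analytical investigations}\label{sec:analytics}

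We first identify the instability that no waveform can remove, and then turn to those that can be removed.

\subsection{Modulational instability}

\subsubsection{Linear stability analysis}

We multiply the plane wave by $1+\alpha(t)e^{\ii kn}+\beta(t)^*e^{-\ii kn}$. Linearizing Eq.~\eqref{eq:model} gives, as in Ref.~\cite{Wamba},
\begin{equation}
\ii\dot\alpha=(B+C)\alpha+\Gamma(\alpha+\beta),\qquad
\ii\dot\beta=(B-C)\beta-\Gamma(\alpha+\beta),
\end{equation}
where $B=2\sin q\sin k$, $C=2\cos q\,(1-\cos k)$ and $\Gamma=\Delta+2\Delta_1\cos k$. We introduce density and phase amplitudes by $\alpha+\beta=e^{-\ii Bt}X$ and $\alpha-\beta=\ii e^{-\ii Bt}Y$. Eliminating $\cos k$ in favor of $C$ yields
\begin{equation}\label{eq:XY}
\dot X=CY,\qquad \dot Y=-\left[w(t)C+2p(t)\right]X,
\end{equation}
with
\begin{equation}\label{eq:wp}
w=1-\frac{2\Delta_1}{\cos q},\qquad p=\Delta+2\Delta_1 .
\end{equation}
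Hence $X$ obeys the Hill equation
\begin{equation}\label{eq:hill}
\ddot X+\left[w(t)C^2+2p(t)C\right]X=0 ,
\end{equation}
which is exact at any driving amplitude. The function $p$ is the interaction felt by long waves, and we write $\bar p$ for its time average.

Reversing the signs of $C$, $p$ and $Y$ leaves Eq.~\eqref{eq:XY} unchanged. We may therefore take $\cos q>0$, so that $0\le C\le C_b\equiv4\cos q$. The same equation holds for $q=0$ on a hypercubic lattice of dimension $d_0$ with isotropic nearest-neighbor couplings, with $p=\Delta+2d_0\Delta_1$ and $C_b=4d_0$. Results 1 and 2 below apply to that case too.

We call a drive \emph{fully stable} if there is a constant $K_s$ such that
\begin{equation}\label{eq:stable}
|X(t)|^2+C|Y(t)|^2\le K_s^2\left(|X(t')|^2+C|Y(t')|^2\right)
\end{equation}
for all solutions, all times $t,t'$ and all $C\in[0,C_b]$. This quantity measures the density and velocity perturbations. The bound excludes algebraic as well as exponential growth.

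\subsubsection{Long-wavelength instability}

Let $\M(C)$ be the propagator of Eq.~\eqref{eq:XY} over $[0,T]$, and let $\D(C)=\operatorname{tr}\M(C)$. Both are entire functions of $C$, and $\det\M=1$. A mode grows exponentially exactly when $|\D|>2$.

In the variables $(X,\sqrt C\,Y)$, the coefficient matrix of Eq.~\eqref{eq:XY} is of order $\sqrt C$. For small $C$, the one-period propagator in these variables is therefore
\begin{equation}\label{eq:long}
\exp\big(\sqrt C\,\Lambda\big),\qquad
\Lambda=T\begin{pmatrix}0&1\\-2\bar p&0\end{pmatrix}+O(\sqrt C),
\end{equation}
with $\Lambda$ real and traceless. It follows that $\D=2-2\bar pT^2C+O(C^2)$. If $\bar p<0$, long waves are modulationally unstable for every waveform. From now on we assume $\bar p>0$.

\subsection{Parametric instability}

\subsubsection{Instability criteria and domains}

For the sinusoidal drive of Ref.~\cite{Wamba}, Eq.~\eqref{eq:hill} is a Mathieu equation with parameters
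\begin{equation}
a_M=4(wC^2+2\bar pC)/\omega^2,\qquad q_M=4C|\epsilon\Delta_0|/\omega^2 .
\end{equation}
Its first tongue is $b_1(q_M)<a_M<a_1(q_M)$, where $a_1,b_1$ are the usual characteristic values. By Ince's theorem this interval is nonempty for all $q_M>0$~\cite{Magnus}, and the Rayleigh quotient gives $b_1\le1-q_M$.

Let $\Omega_{\max}^2$ be the maximum of $wC^2+2\bar pC$ over the band. If $\omega\le2\Omega_{\max}$, then $a_M$ runs from $0$ to at least $1$ and must enter the tongue. A sinusoid in this frequency range is thus unstable for every $\epsilon\Delta_0\ne0$.

For other waveforms, a tongue can shrink to a point. We say that a tongue is \emph{closed} at $C_m>0$ if $\M(C_m)=\pm1$ and $\D''(C_m)\neq0$. We use the following criterion.

\medskip\noindent
\textbf{Criterion.} \emph{If $\bar p>0$ and $|\D|<2$ on $(0,C_b]$, except at finitely many closed tongues, then the drive is fully stable.}
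\medskip

To prove it, it suffices by compactness to bound all powers of the one-period propagator uniformly near each point of $[0,C_b]$. This is clear where $|\D|<2$. Near a closed tongue we write $\M=\pm\exp[(C-C_m)\Lambda(C)]$, with $\Lambda$ real, traceless and analytic. Then $\D''(C_m)=\mp2\det\Lambda(C_m)$. This is nonzero and $|\D|<2$ just below $C_m$, so $\det\Lambda(C_m)>0$. Near $C=0$, Eq.~\eqref{eq:long} also has $\det\Lambda>0$. In both cases
\[
e^{s\Lambda}=\cos\big(s\sqrt{\det\Lambda}\big)+\Lambda\,\frac{\sin\big(s\sqrt{\det\Lambda}\big)}{\sqrt{\det\Lambda}}
\]
is bounded uniformly in real $s$, which proves the criterion.

\subsubsection{Suppression by a dipolar modulation}\label{sec:dipolar}

We prescribe $p(t)$ and look for a positive $w(t)$ that closes every tongue on the half-line $C>0$. The Floquet exponent will serve as the independent variable, which pins the resonances at the half-integers. Each harmonic of $w$ then acts as a counterterm that cancels one resonant numerator. This is related in spirit to the gap-adapted Fourier coefficients used for the ordinary Hill operator~\cite{Poschel}.

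\paragraph{Change of variables.}
Fix $W>0$ and define
\begin{equation}\label{eq:scaled}
\tau=\omega t,\qquad \lambda=\frac{WC}{\omega},\qquad a=\frac{\bar p}{W\omega},\qquad
P(\tau)=\frac{p-\bar p}{W\omega},\qquad \delta_P=\max_{j=0,1,2}\sup_\tau|P^{(j)}(\tau)| .
\end{equation}
We assume $a\le a_*$ and $\delta_P\le1$. Below, $K$ denotes constants that depend only on $a_*$.

The unknown is a real $2\pi$-periodic function $b(x)$ of zero mean. With $\langle\cdot\rangle$ the average over $x$, let $h_0$ be the zero-mean primitive of $b$, and set
\begin{equation}
h=h_0+\tfrac12\ln\langle e^{-2h_0}\rangle,\qquad
\tau(x)=\int_0^xe^{-2h}\,dx',\qquad w=W^2e^{4h}.
\end{equation}
Since $\langle e^{-2h}\rangle=1$, we have $\tau(x+2\pi)=\tau(x)+2\pi$. Thus $w$ is a positive $T$-periodic function of $t$, and $\sqrt w$ has time average $W$. Equation~\eqref{eq:hill} becomes
\begin{equation}\label{eq:liouville}
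X_{xx}+2bX_x+(\lambda^2+2\lambda f)X=0,\qquad
f=\left[a+P(\tau(x))\right]e^{-4h}\equiv a-4ah_0+\chi ,
\end{equation}
where the last equality defines the remainder $\chi[b]$.

We seek a solution with $X_x/X=\ii\nu+\varphi(x,\nu)$, where $\varphi$ is periodic with zero mean and $\nu$ is the Floquet exponent. We write
\[
\lambda=\lambda_0(\nu)+\mu(\nu),\qquad \lambda_0=\sqrt{\nu^2+a^2}-a .
\]
Using $\lambda_0^2+2a\lambda_0=\nu^2$, Eq.~\eqref{eq:liouville} turns into
\begin{gather}
\varphi_x+2\ii\nu\varphi+2\ii\nu b-8a\lambda_0h_0+2(\lambda_0+a)\mu+2\lambda_0\chi+F=0,\label{eq:riccati}\\
F=\varphi^2+2b\varphi+\mu^2+2\mu(\chi-4ah_0).\label{eq:F}
\end{gather}

We solve these equations on the complex half-plane $\operatorname{Re}\nu>1/4$. Consider series $u=\sum_nu_n(\nu)e^{\ii nx}$ whose coefficients are analytic there, with norm
\begin{equation}
\|u\|=\sum_n\,\sup_{\operatorname{Re}\nu>1/4}|u_n(\nu)| .
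\end{equation}
The series of finite norm form a Banach algebra, $\|uv\|\le\|u\|\|v\|$. It includes functions of $x$ alone, such as $b$ and $\chi$, and functions of $\nu$ alone, such as $\mu$. On the half-plane, $\operatorname{Re}\sqrt{\nu^2+a^2}\ge\operatorname{Re}\nu$, and therefore
\begin{equation}\label{eq:lam0}
|\lambda_0+a|>\tfrac14,\qquad |\lambda_0-\nu|\le a+2a^2 .
\end{equation}

\paragraph{Cancellation of the resonances.}
For the moment, regard $\chi$ and $F$ as given, and solve Eq.~\eqref{eq:riccati} for $(b,\mu,\varphi)$. Its mean gives
\begin{equation}\label{eq:mu}
\mu=-\frac{2\lambda_0\chi_0+F_0}{2(\lambda_0+a)} .
\end{equation}
Its harmonics $n\neq0$ give
\begin{equation}\label{eq:phin}
\varphi_n=\frac{\ii\,G_n(\nu)}{n+2\nu},\qquad
G_n=2\ii\Big(\nu+\frac{4a\lambda_0}{n}\Big)b_n+2\lambda_0\chi_n+F_n .
\end{equation}
The denominator vanishes at $\nu=m/2$ for $n=-m$, $m\ge1$. These are the parametric resonances, and we choose $b$ so that $G_{-m}(m/2)=0$. With $\lambda_m=\lambda_0(m/2)$ we have $m^2-8a\lambda_m=4\lambda_m^2$, so this choice is
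\begin{equation}\label{eq:counter}
b_{-m}=\frac{\ii m}{4\lambda_m^2}\left[2\lambda_m\chi_{-m}+F_{-m}(m/2)\right],\qquad b_m=b_{-m}^* .
\end{equation}
The harmonics $n>0$ have no resonance in the half-plane, which is why $b$ can be taken real. Since $\lambda_m\ge m/(2+8a)$, Eqs.~\eqref{eq:lam0}, \eqref{eq:mu} and \eqref{eq:counter} give $\|b\|+\|\mu\|\le K(\|\chi\|+\|F\|)$.

To bound $\varphi$, we use Eq.~\eqref{eq:lam0} to write $G_n=\sigma_n\nu+\widetilde G_n(\nu)$, with $\sigma_n$ constant and
\[
|\sigma_n|+\sup|\widetilde G_n|\le K\left(|b_n|+|\chi_n|+\sup|F_n|\right).
\]
For $n>0$ we have $|n+2\nu|\ge\max(1,2|\nu|)$, so $\sup|\varphi_n|\le|\sigma_n|+\sup|\widetilde G_n|$. For $n=-m$,
\begin{equation}
\varphi_{-m}=\frac{\ii}{2}\left[\sigma_{-m}+\frac{\widetilde G_{-m}(\nu)-\widetilde G_{-m}(m/2)}{\nu-m/2}\right].
\end{equation}
The quotient is analytic and bounded by $8\sup|\widetilde G_{-m}|$. This is immediate for $|\nu-m/2|\ge1/4$, and it follows from the Schwarz lemma inside that disk, which lies in the half-plane. The bound is uniform in $m$. Summing over $n$, we find that the real-linear map $(\chi,F)\mapsto(b,\mu,\varphi)$ satisfies
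\begin{equation}\label{eq:linbound}
\|b\|+\|\mu\|+\|\varphi\|\le K\left(\|\chi\|+\|F\|\right).
\end{equation}

\paragraph{Convergence.}
We now restore the dependence of $\chi$ and $F$ on the unknowns, on the ball $\|b\|+\|\mu\|+\|\varphi\|\le r_0\le1$. We have
\[
\chi=a\left(e^{-4h}-1+4h_0\right)+P(\tau(x))\,e^{-4h}.
\]
For a function of $x$ alone, the norm $\|\cdot\|$ is bounded by a multiple of the $C^1$ norm, so we may estimate $\chi$ in $C^1$. The functions $h$ and $\tau(x)-x$ depend smoothly on $b$ in $C^1$. The first term of $\chi$ vanishes together with its derivative at $b=0$. The second has size and Lipschitz constant at most $K\delta_P$, because $P$ has two bounded derivatives. Together with Eq.~\eqref{eq:F}, this shows that $(\chi,F)$ has norm at most $K(\delta_P+r_0^2)$ and Lipschitz constant at most $K(\delta_P+r_0)$.

Take $r_0$ to be a large fixed multiple of $\delta_P$. By Eq.~\eqref{eq:linbound}, for small $\delta_P$ the composition of the two maps is a contraction of the ball. Its fixed point satisfies
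\begin{equation}\label{eq:small}
\|b\|+\|\mu\|+\|\varphi\|\le K\delta_P .
\end{equation}
At fixed $\nu$, Eq.~\eqref{eq:phin} shows that $n\varphi_n$ is summable. Hence
\begin{equation}\label{eq:floquet}
X(x,\nu)=\exp\left(\ii\nu x+\partial_x^{-1}\varphi\right)
\end{equation}
is a classical solution of Eq.~\eqref{eq:liouville}, where $\partial_x^{-1}$ denotes the zero-mean primitive.

\paragraph{Stability of all modes.}
Let $\nu\ge1/3$ be real. Multiply Eq.~\eqref{eq:liouville} by $e^{2h}X^*$ and integrate over a period. The boundary terms cancel because $|e^{2\pi\ii\nu}|=1$, and we obtain
\begin{equation}
\lambda^2\langle e^{2h}|X|^2\rangle+2\lambda\langle fe^{2h}|X|^2\rangle-\langle e^{2h}|X_x|^2\rangle=0 .
\end{equation}
This real quadratic has a nonnegative discriminant, so $\lambda(\nu)$ is real. Moreover, $\lambda_0'\ge(1+9a_*^2)^{-1/2}$, and Cauchy's estimate gives $|\mu'|\le12\|\mu\|$. For small $\delta_P$, we thus have $\lambda'>0$, and $\nu\mapsto\lambda$ maps $[1/3,\infty)$ onto $[\lambda(1/3),\infty)$.

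Since $\operatorname{Im}(X_x/X)\ge1/3-\|\varphi\|>0$, the solutions $X$ and $X^*$ are independent, including at the resonances. Their multipliers are $e^{\pm2\pi\ii\nu}$, so $\D=2\cos2\pi\nu$. Therefore $|\D|<2$ except at the points $C_m=\omega\lambda(m/2)/W$. There $\M=(-1)^m$ and $|\D''|=8\pi^2(d\nu/dC)^2\ne0$, so each of these tongues is closed.

It remains to treat $0<\lambda\le\lambda(1/3)$. We write Eq.~\eqref{eq:hill} as $X_{\tau\tau}+VX=0$, with $V=\lambda^2e^{4h}+2\lambda(a+P)$. This function has positive mean over $\tau$, and $V\le1/9+K\delta_P<1/4$. Suppose that $|\D|\ge2$. Then some nonzero real solution is multiplied by a real constant over a period. If it has a zero, it has two zeros $2\pi$ apart, which Sturm comparison forbids for $V<1/4$. If it has none, the mean of $V$ equals that of $-(X_\tau/X)^2$ and cannot be positive. Hence $|\D|<2$ in this range too, and we have proved the following.

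\medskip\noindent
\textbf{Result 1.} \emph{For every $a_*>0$ there is $\delta_*>0$ with the following property. Let $p$ be $T$-periodic and twice continuously differentiable, and let $W>0$ be such that $0<a\le a_*$ and $\delta_P\le\delta_*$ in Eq.~\eqref{eq:scaled}. Then there is a positive, $T$-periodic, continuously differentiable $w$ for which $|\D(C)|<2$ for all $C>0$, except at a sequence $C_m\to\infty$ of closed tongues. The time average of $\sqrt w$ is $W$, and $|\ln(w/W^2)|\le K\delta_P$. The drive}
\begin{equation}\label{eq:physical}
\Delta_1=\tfrac12(1-w)\cos q,\qquad \Delta=p-(1-w)\cos q
\end{equation}
\emph{is fully stable.}
\medskip

The hypotheses cover two regimes. For given $W$, $\bar p$ and $\omega$, they hold for every sufficiently weak modulation. For a given modulation of any amplitude and frequency, they hold for all large $W$, because $a$ and $\delta_P$ are proportional to $1/W$.

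We need one more property of the resonant solutions $X_m=X(\cdot,m/2)$. By Eq.~\eqref{eq:floquet}, $X_m^2=e^{\ii mx}(1+E_m)$ with $\|E_m\|\le e^{2\|\varphi\|}-1$. This is below $1/2$ after decreasing $\delta_*$. For a finite set of complex numbers $c_m$, the triangle inequality then gives
\begin{equation}\label{eq:indep}
\Big\|\sum_{m\ge1}\left(c_mX_m^2+\text{c.c.}\right)\Big\|\ge2\sum_m|c_m|-\sum_m|c_m|=\sum_m|c_m| .
\end{equation}
The real and imaginary parts of the functions $X_m^2$ are thus linearly independent.

\subsubsection{Suppression by the contact interaction alone}

We return to a constant DDI, for which $w$ has a fixed value $w_0$ of either sign. Let $\Delta_s(t)$ be the modulation that we wish to apply, and set $p=\Delta_s+2\Delta_1$. We add a fast carrier with a slow periodic envelope $A(t)$:
\begin{equation}\label{eq:drive}
\Delta(t)=\Delta_s(t)+\dot S(t),\qquad S(t)=A(t)\sin(N\omega t),
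\end{equation}
where $N$ is an integer. A strong, fast modulation is known to renormalize the $C^2$ term of the dispersion relation~\cite{Zharnitsky,Abdullaev}. We use its envelope to imitate the function $w(t)$ of Result~1. We then tune the envelope so that the tongues close exactly at finite $N$.

\paragraph{Averaging.}
With $Z=Y+2SX$, Eq.~\eqref{eq:XY} for the drive~\eqref{eq:drive} reads
\begin{equation}\label{eq:XZ}
\dot X=CZ-2CSX,\qquad \dot Z=-\left[(w_0+4S^2)C+2p\right]X+2CSZ .
\end{equation}
Because $S(0)=S(T)=0$, this substitution preserves the one-period propagator, which we denote by $\M_N(C;A)$. The coefficient matrix of Eq.~\eqref{eq:XZ} is that of Eq.~\eqref{eq:XY} with $w=w_0+2A^2$, plus terms proportional to $A\sin N\omega t$ and $A^2\cos2N\omega t$. The primitive $\mathcal G(t)$ of the extra terms is $O(1/N)$ on $[0,T]$. Hence $(1-\mathcal G)(X,Z)^{\mathsf T}$ obeys the averaged system up to $O(1/N)$, and Gronwall's inequality gives
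\begin{equation}\label{eq:avg}
\M_N(C;A)=\M_\infty(C;A)+O(1/N).
\end{equation}
Here $\M_\infty$ is the propagator of Eq.~\eqref{eq:XY} with $w=w_0+2A^2$. The estimate is uniform for bounded complex $C$ and for $A$ bounded in $C^1$.

We apply Result~1 with $W$ so large that $w>w_0$ at all times, and set $A_*=\sqrt{(w-w_0)/2}>0$. All tongues of $\M_*=\M_\infty(\cdot\,;A_*)$ are closed. Choose $C_b'>C_b$ different from every $C_m$, and let $C_1,\dots,C_{m_*}$ be the resonances below $C_b'$.

\paragraph{Reduction to finitely many conditions.}
There is $\zeta>0$ such that a drive~\eqref{eq:drive} is fully stable whenever both of the following hold:
\begin{enumerate}
\item[(i)] $\M_N$ differs from $\M_*$ by less than $\zeta$ on the complex disk $|C|\le C_b'+1$;
\item[(ii)] for each $m\le m_*$, there is a real $C_m'$ with $|C_m'-C_m|<\zeta$ and $\M_N(C_m')=(-1)^m$.
\end{enumerate}
Indeed, by (i) and Cauchy's estimate, $\D_N=\operatorname{tr}\M_N$ is close to $\operatorname{tr}\M_*$ on $[0,C_b']$, together with its first two derivatives. We have $\D_N(0)=2$, and $\D_N'<0$ on a fixed interval next to $0$. On a fixed neighborhood of $C_m$, the function $(-1)^m\D_N$ is close to $2$ and has a negative second derivative. At $C_m'$ it equals $2$, and its derivative vanishes because $\operatorname{tr}(\M_N^{-1}\M_N')=0$. So $|\D_N|<2$ in the rest of that neighborhood. On the remaining compact set, $|\D_N|<2$ by (i). Since $\dot S$ has zero mean, the Criterion applies.

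\paragraph{Tuning the envelope.}
If $m_*=0$, condition (ii) is empty and no tuning is needed. Otherwise it consists of $3m_*$ real equations, since the logarithm of $(-1)^m\M_N$ is a real traceless matrix. As unknowns we take the $m_*$ positions $C_m'$ and the $2m_*$ real coefficients $\vartheta_j$ in
\begin{equation}
A=A_0+\sum_{j=1}^{2m_*}\vartheta_jA_j .
\end{equation}
We first consider $N=\infty$ and $A_0=A_*$, where $(C_m',\vartheta)=(C_m,0)$ is a solution. We show that the $A_j$ can be chosen to make it nondegenerate.

Equation~\eqref{eq:XY} has the Hamiltonian $H=\frac12CY^2+\frac12(wC+2p)X^2$. By variation of constants, a change $\delta H$ produces the matrix $\M^{-1}\delta\M$ generated by the quadratic form $\int_0^T\delta H\,dt$, evaluated on unperturbed solutions. At $C_m$ we label the real solutions as $X=\operatorname{Re}(zX_m)$, with $z$ complex. Any real quadratic form can then be written as
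\begin{equation}
\kappa_m|z|^2+\operatorname{Re}(\xi_mz^2),\qquad \kappa_m\in\mathbb R,\quad\xi_m\in\mathbb C .
\end{equation}

In the basis~\eqref{eq:floquet}, $\M_*(C)$ is the rotation $z\mapsto e^{2\pi\ii\nu}z$. The basis depends on $C$, but this has no effect at first order because $\M_*(C_m)=\pm1$. A shift of $C_m'$ therefore changes $\kappa_m$ at a nonzero rate and leaves $\xi_m=0$. A change $\delta A$ gives $\delta w=4A_*\delta A$, and so
\begin{equation}\label{eq:xi}
\xi_m=C_m\int_0^TA_*\,\delta A\,X_m^2\,dt .
\end{equation}
Trigonometric polynomials are dense and $A_*>0$. By Eq.~\eqref{eq:indep}, the map $\delta A\mapsto(\xi_1,\dots,\xi_{m_*})$ from real trigonometric polynomials is thus onto $\mathbb C^{m_*}$. We choose $A_1,\dots,A_{2m_*}$ whose images form a real basis. The Jacobian $J$ of the $3m_*$ equations is then block triangular with invertible diagonal blocks.

Let $y=(C_m'-C_m,\vartheta)$, and let $\Phi(y)$ collect the logarithms of $(-1)^m\M_\infty(C_m';A)$ for $A_0=A_*$. We fix $\varrho<\zeta$ so small that, on the ball $|y|\le\varrho$, we have $|J^{-1}\Phi(y)-y|\le\varrho/2$ and $\M_\infty$ is within $\zeta/2$ of $\M_*$ on the disk in (i). Next we replace $A_0$ by a trigonometric polynomial uniformly close to $A_*$. Finally we take $N$ large.

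By Eq.~\eqref{eq:avg} and the continuity of $\M_\infty$ in $A$, condition (i) then holds throughout the ball. The corresponding map $\Phi_N$, built from $\M_N$, satisfies $|J^{-1}(\Phi_N-\Phi)|\le\varrho/2$ there. So the continuous map $y\mapsto y-J^{-1}\Phi_N(y)$ sends the ball into itself, and it has a fixed point by Brouwer's theorem. At that point $\Phi_N=0$, which is condition (ii). The polynomials $A_0,\dots,A_{2m_*}$ do not depend on $N$. Restoring the sign of $\cos q$, we reach our main result.

\medskip\noindent
\textbf{Result 2.} \emph{Let $\gamma$ be constant, and let $\Delta_s(t)$ be any twice continuously differentiable function of any period $2\pi/\omega$, with time average $\bar\Delta_s$. Suppose that}
\begin{equation}\label{eq:sign}
\left(\bar\Delta_s+2\gamma u_0^2\right)\cos q>0 .
\end{equation}
\emph{Then there are integers $d$ and $N_0$ such that, for every $N\ge N_0$, some real trigonometric polynomial $A(t)$ of degree at most $d$ makes the drive~\eqref{eq:drive} fully stable. If the left side of Eq.~\eqref{eq:sign} is negative, every periodic drive with mean $\bar\Delta_s$ has exponentially growing modes.}
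\medskip

The added term contains only the harmonics $N-d,\dots,N+d$. Any chosen number of low harmonics of $\Delta_s$ is therefore left exactly as prescribed.

For the sinusoid of Ref.~\cite{Wamba}, condition~\eqref{eq:sign} with $\cos q>0$ reads $\eta_0<2g_0u_0+4\gamma u_0$, where $g_0$ and $\eta_0$ are the means of $g$ and $\eta$. In this whole domain, and for every $\epsilon$ and $\omega$, finitely many extra tones give complete suppression. This includes parameters for which the undriven lattice is modulationally unstable at short wavelengths.

\section{Explicit waveforms and dynamics}\label{sec:explicit}

The preceding results are existence statements. We now give concrete drives that need no fast carrier, and then go beyond the linear approximation.

\subsection{Weak sinusoidal driving}

To first order in $\delta_P$, we have $\chi=P$ and $F=0$. Equation~\eqref{eq:counter} then gives $4h_{-m}=-2P_{-m}/\lambda_m$. For $p=\bar p+p_1\sin\omega t$, the waveform of Result~1 is thus
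\begin{equation}
w=W^2-\frac{2p_1}{C_1^{(0)}}\sin\omega t+O(p_1^2),\qquad
C_1^{(0)}=\frac{\sqrt{\bar p^2+W^2\omega^2/4}-\bar p}{W^2}.
\end{equation}
At this order, the contact and dipolar modulations cancel each other at the resonant wave number. The higher orders of the iteration close all the remaining tongues.

\subsection{Elliptic waveforms}

Equation~\eqref{eq:hill} has the form of the spectral problem of the two-component Hunter-Saxton hierarchy, whose finite-gap solutions are known~\cite{Hou}. We borrow the simplest case of that construction and place its gaps at the unphysical values $C<0$.

Take $0<r_1<r_2<r_3$, and set $e_2=r_1r_2+r_1r_3+r_2r_3$ and $e_3=r_1r_2r_3$. Let $r(t)$ oscillate between $r_1$ and $r_2$ according to
\begin{equation}\label{eq:r}
r^2\dot r^2=8\bar p\,(r-r_1)(r-r_2)(r-r_3).
\end{equation}
Explicitly, $r=r_1+(r_2-r_1)\operatorname{sn}^2(u|\mathsf m)$, where $\mathsf m=(r_2-r_1)/(r_3-r_1)$ and $dt=r\,du/\sqrt{2\bar p(r_3-r_1)}$. In terms of complete elliptic integrals, the period is
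\begin{equation}
T=\frac{2\left[r_3\mathsf K(\mathsf m)-(r_3-r_1)\mathsf E(\mathsf m)\right]}{\sqrt{2\bar p\,(r_3-r_1)}} .
\end{equation}
We define the drive by Eq.~\eqref{eq:physical} with
\begin{equation}\label{eq:elliptic}
w=\frac{2\bar p\,e_3}{r^2},\qquad p=\bar p\,\frac{e_2r-2e_3}{r^3}=\bar p-\frac{\ddot r}{4}.
\end{equation}
The last equality follows by differentiating Eq.~\eqref{eq:r}. It confirms that $p$ has mean $\bar p$.

Put $R=1+rC$ and $Q=2\bar pC(1+r_1C)(1+r_2C)(1+r_3C)$. Comparing the coefficients of $C,\dots,C^4$ verifies the identity
\begin{equation}
2R\ddot R-\dot R^2+4(wC^2+2pC)R^2=4Q .
\end{equation}
This is the Ermakov equation for $\sqrt R$. Hence $X=\sqrt R\,\exp(\pm\ii\sqrt Q\int dt/R)$ solves Eq.~\eqref{eq:hill}, and the Lewis invariant~\cite{Lewis}
\begin{equation}
I=\frac{Q}{CR}\,|X|^2+CR\,\Big|Y-\frac{\dot r}{2R}X\Big|^2
\end{equation}
is conserved. Both $R$ and $Q/C$ are positive on $[0,C_b]$. So $I$ is uniformly comparable to $|X|^2+C|Y|^2$, and the drive is fully stable.

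No smallness is involved. The ratio $w_{\max}/w_{\min}=(r_2/r_1)^2$ is arbitrary, and rescaling the $r_j$ produces any period. If $1/r_1>1/r_2+1/r_3$, then $p$ is even negative during part of each cycle.

As an example, take $u_0=1$, $q=0$, $\bar p=1$ and $(r_1,r_2,r_3)=(\frac14,\frac38,\frac12)$. Then
\begin{equation}
w=\frac{3}{32r^2},\qquad p=\frac{13r-3}{32r^3},\qquad \omega\simeq3.77 .
\end{equation}
The DDI strength varies between $-1/4$ and $1/6$, and $p$ varies between $1/2$ and about $1.13$. At the band edge $C=4$, the Floquet frequency, which is the mean of $\sqrt Q/R$, is at least $\sqrt{120}/2.5>\omega$. The first two parametric resonances therefore lie inside the band, yet no mode grows.

\subsection{Nonlinear dynamics and tolerance to errors}

For any fully stable drive, consider the variables $\rho_n=|\psi_n|^2/u_0^2-1$ and $v_n=\arg(\psi_{n+1}/\psi_n)-q$, collected in $\mathbf z=(\rho,v)$. By phase invariance they obey a closed system. Its right side is a smooth function of finitely many neighbors and vanishes at $\mathbf z=0$. In the $\ell^2$ norm, its nonlinear part is at most $c\|\mathbf z\|^2$ for small $\mathbf z$, with $c$ independent of the number of sites.

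At linear order, the Fourier amplitudes are $|\hat\rho|^2=|X|^2$ and $|\hat v|^2=C|Y|^2/(4\cos q)$. By Eq.~\eqref{eq:stable}, the linear propagator is bounded on $\ell^2$ by a constant $K_s'$. For $\|\mathbf z(0)\|=\delta$, Duhamel's formula gives
\[
\|\mathbf z(t)\|\le K_s'\delta+cK_s'\int_0^t\|\mathbf z\|^2\,dt' .
\]
For small $\delta$, a continuity argument then yields
\begin{equation}
\|\mathbf z(t)\|\le2K_s'\delta\qquad\text{for}\qquad 0\le t\le\frac{1}{4cK_s'^2\delta}.
\end{equation}
By comparison, a resonant sinusoid amplifies an unstable seed to order one, in linear theory, within a time of order $\ln(1/\delta)$.

Exact suppression requires tuning, because closing a tongue imposes two real conditions on the waveform~\cite{Broer}. Small errors, however, cause only slow growth. For bounded errors $\delta w(t)$ and $\delta p(t)$, periodic or not, Gronwall's inequality in the variables $(X,\sqrt C\,Y)$ bounds every growth rate by
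\[
K_s\sqrt{C_b}\,\big(C_b\sup|\delta w|+2\sup|\delta p|\big).
\]

\section{Conclusion}\label{sec:conclude}

We have shown that a dipolar lattice Bose gas with quantum fluctuations can be driven inside its two-phonon band without linear instability. Any smooth periodic modulation of the contact interaction can be completed, by finitely many high harmonics, to a drive that is stable at all wave numbers. The DDI and the QFs decide whether this is possible only through the sign in Eq.~\eqref{eq:sign}. A modulated DDI achieves suppression without a fast carrier, and the elliptic waveforms do so in closed form at large amplitude.

These statements concern the model~\eqref{eq:model}. We have not treated the borderline case $\bar p=0$ or dipolar couplings beyond nearest neighbors, and the nonlinear bound holds for long but finite times. The carrier in Result~2 has an amplitude of order $N\omega$, and our proof gives no numerical value for $N_0$. In an experiment it would have to respect the single-band approximation and the range of validity of the QF term. The slow waveforms of Section~\ref{sec:explicit} are therefore the natural candidates for a first test.

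\end{document}
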